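# Width, Roundness and Penetration Depth in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute exactly the width of n points in ℝ³, and the thinnest annulus enclosing n points in the plane, in O(n^{1+ε}) time when the coordinates are O(log n)-bit integers. The best previous bound for both problems, O(n^{3/2+ε}), dates from 1996. The same almost linear bound holds for the penetration depth of two convex polytopes and for the vertical distance between two polyhedral terrains. All four results follow from one theorem: a sum of analytic heights can be minimized over the crossings of two planar maps in almost linear time, although there may be quadratically many crossings.

## 1. Introduction

In the plane, an optimal enclosing shape can often be found by rotating supporting lines around the convex hull, because the contacts change only O(n) times. Bose and De Carufel [7] find the smallest enclosing triangle with a fixed angle in this way, and ask about extensions to three dimensions.

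In three dimensions the method breaks down already for the simplest enclosing shape, a slab. The contacts of two parallel supporting planes are described by the overlay of two planar maps, which can have Θ(n²) vertices. Searching such an overlay is the bottleneck in each of the following problems.

| Problem | Earlier bounds | Best previous bound (expected time) |
|---|---|---|
| Width in ℝ³ | O(n²) [13], O(n^{8/5+ε}) [9], O(n^{17/11+ε}) [1] | O(n^{3/2+ε}), Agarwal–Sharir [3] |
| Minimum-width annulus | O(n²) [11], O(n^{8/5+ε}) [4] | O(n^{3/2+ε}), Agarwal–Sharir [3] |
| Penetration depth in ℝ³ | | O(n^{3/2+ε}), Agarwal et al. [2] |
| Vertical distance of disjoint terrains | O(n^{4/3+ε}) [10] | O(n^{4/3}), Chan–Zheng [8] |

Fast approximation schemes for the width are known, but their cost is polynomial in the reciprocal of the error [6].

**Theorem 1.** Fix ε > 0. Suppose the input has size n and integer coordinates of absolute value at most U, where U ≥ n. Each of the following can be computed exactly and deterministically in O(nU^ε) time, on a word RAM with Θ(log U)-bit words:

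1. the width of a point set in ℝ³;
2. the penetration depth of two three-dimensional convex polytopes, that is, the length of a shortest translation making their interiors disjoint;
3. the roundness of a planar point set, that is, the infimum of the widths of its enclosing annuli;
4. the minimum and maximum of f − g, where f and g are continuous piecewise-linear functions given on two triangulations of one polygon.

In particular, for U = n^{O(1)} all four problems take O(n^{1+ε}) time for every ε > 0.

For the general theorem, consider red and blue open segments in the plane, with **segments of the same colour pairwise disjoint**. Parametrize each segment affinely by τ ∈ (−1,1). Each segment carries a real *height function* of τ that extends holomorphically to the open unit disc, with modulus at most 1. A *crossing* is a common point of a red and a blue segment that are not parallel. Its *value* is the sum of the two heights there.

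**Theorem 2.** Fix ε > 0. Suppose there are n ≤ U segments, whose endpoint coordinates are rationals with numerators and denominators bounded by U. In O(nU^ε) time one can find a crossing whose value is within 1/U of the minimum, or report that there is no crossing. The heights are accessed through O(nU^ε) evaluations, each to O(log U) bits.

**Scope.** The previous bounds hold on the real RAM with no dependence on U, and we do not improve them in that model. Our constants grow very rapidly as ε → 0. We do not treat the particular three-dimensional problem suggested in [7], which concerns tetrahedra.

**Method.** The main new ingredient is a covering lemma (Section 2) for matrices of the form P_i(y_j) + Q_j(x_i), where the P_i and Q_j are unrelated polynomials of bounded degree. It plays the role that monotonicity plays in Monge matrix searching [5]. Section 3 shows that the matrix of crossing values has approximately this form at every scale. Section 4 combines the two facts into a recursive search, and Section 5 proves Theorem 1.

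We write ‖f‖ for the maximum of |f| on [0,1], or on [0,1]² if f is bivariate. We use two classical facts about polynomials of degree at most k.

* **Markov's inequality:** ‖f′‖ ≤ 2k²‖f‖.
* **Interpolation:** if k+1 nodes in an interval J are pairwise at least γ|J| apart, their Lagrange basis satisfies Σ_a |L_a| ≤ (k+1)γ^{−k} on J.

## 2. The covering lemma

Let the rows i and columns j of a finite matrix W have coordinates x_i, y_j ∈ [0,1], not necessarily distinct. Call W *bipolynomial of degree k* if

$$W_{ij}=P_i(y_j)+Q_j(x_i)$$

for polynomials P_i, Q_j of degree at most k. A *block* is a product A × B of a set of rows and a set of columns.

**Lemma 3.** Let k ≥ 1 and 0 < θ < 1, and put K = ⌈5k/θ⌉. For every γ ∈ (0,1) there is ρ₀ > 0 such that the following holds whenever 0 < ρ ≤ ρ₀.

Let W be bipolynomial of degree k, with all W_ij ≥ 0 and all ‖Q_j‖ ≤ 1. Then the pairs (i,j) with W_ij ≤ ρ² can be covered by blocks of three kinds:

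* **X:** the row coordinates lie in an interval of length γ;
* **Y:** the column coordinates lie in an interval of length ρ;
* **Z:** all entries are at most 3ρ.

Each row and each column belongs to at most 2K blocks of kind X, and to at most ρ^{−θ} blocks of kinds Y and Z together.

It is essential that K does not depend on γ.

The proof rests on a dichotomy. Two rows with nearly equal coordinates that nearly vanish in many of the same places must nearly agree. If this happens at k+1 separated row coordinates, interpolation determines the columns more accurately. Otherwise, most rows nearly vanish in only a few places, and we can subdivide the y-axis while copying those rows only a few times.

**Proof.**

*Constants.* Choose the following, in order:

* an integer t with t^{θ/5} ≥ 18k;
* G = K^{k+1} t^{(k+1)²};
* λ ∈ (0, 1/t] with G ≤ λ^{−θ/5};
* Λ = (k+1)γ^{−k} and Λ′ = (k+1)t^k;
* ξ > 0 with Λ(Λ′+1)(2k²+1)ξ ≤ λ.

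Assume ρ ≤ ξ. Let g₀ and h₀ be the least integers with λ^{g₀} ≤ ρ and t^{−h₀} ≤ ρ. Then g₀ ≤ h₀. Implicit constants in this proof are independent of ρ and W.

*Stars.* Call (i,j) a *contact* if W_ij ≤ ρ². A *star* is a tuple (j; i₁,…,i_K) such that every (i_a,j) is a contact and x_{i_{a+1}} − x_{i_a} ≥ γ for all a < K. Its *type* is the tuple of integers ⌊x_{i_a}/ξ⌋. There are O(1) types.

For each type we build a tree. A node v has a set S_v of stars, counters g and h, a closed interval J of length t^{−h}, and a polynomial R(x,y) of degree at most k in each variable. We maintain the invariant

$$y_j\in J,\qquad \|Q_j+R(\cdot,y_j)\|\le\lambda^g\qquad\text{for every column } j \text{ of a star in } S_v. \tag{1}$$

The root holds all stars of the type, with g = h = 0, J = [0,1] and R = 0. A node is a leaf if g = g₀ or h = h₀.

At any other node v, divide J into t equal closed cells. Assign each y_j ∈ J to a cell containing it, breaking ties by a fixed rule. Call a row i *wide at v* if the columns of the stars in S_v that contain i occupy at least 2k+1 cells. Its *signature* then consists of the 1st, 3rd, …, (2k+1)st occupied cells. These k+1 cells are pairwise at least |J|/t apart.

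Distribute the stars of S_v among children as follows.

* **Gain.** If a star has at least k+1 wide rows, label it by the positions and signatures of the first k+1 of them. Create a child for each label that occurs, with the same J and h and with g increased by one. There are at most G such children.
* **Zoom.** Group the other stars by the cell of their column. Create a child for each group, with that cell as its interval, the same R and g, and h increased by one.

*The invariant is preserved.* This is clear for zoom children. For gain children, use the data of v to define

$$p_i=P_i-R(x_i,\cdot),\qquad q_j=Q_j+R(\cdot,y_j),\qquad e=(2k^2+1)\xi\lambda^g.$$

Then W_ij = p_i(y_j) + q_j(x_i). Since g < g₀, we also have ρ² ≤ ξλ^g.

Let i and i′ be wide rows with the same signature and |x_i − x_{i′}| ≤ ξ. Put D = p_i − p_{i′}. By (1) and Markov's inequality, every column j at v satisfies

$$|W_{ij}-W_{i'j}-D(y_j)|\le 2k^2\xi\lambda^g. \tag{2}$$

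Because W ≥ 0, this gives D(y_j) ≤ e if (i,j) is a contact, and D(y_j) ≥ −e if (i′,j) is a contact. Each signature cell contains columns of both sorts. By continuity, it contains a point where |D| ≤ e. Interpolating at these k+1 points gives |D| ≤ Λ′e throughout J. Using (2) again,

$$0\le W_{i'j}\le(\Lambda'+1)e\quad\text{for every column } j \text{ at } v \text{ such that } (i,j) \text{ is a contact}. \tag{3}$$

Now fix a gain child and one reference star in it. Let r₀,…,r_k be the rows of that star in the labelled positions. Let L₀,…,L_k be the Lagrange basis for their coordinates, which are pairwise at least γ apart. Give the child the polynomial

$$R'(x,y)=\sum_a L_a(x)P_{r_a}(y).$$

Take any star in the child, with column j. It has the same type and label as the reference star. Hence (3) applies with i′ = r_a and with i the corresponding row of this star. Since Q_j equals its own interpolant,

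$$Q_j(x)+R'(x,y_j)=\sum_a L_a(x)W_{r_a j}.$$

The norm of this polynomial is at most Λ(Λ′+1)e ≤ λ^{g+1}. This proves (1) for the child.

*Blocks at the leaves.* For a leaf v, let B_v be the set of columns of its stars. Let A_v be the set of rows that occur in its stars and are wide at no more than kh₀/K of the nodes where the path to v takes a zoom step.

A star takes at most h₀ zoom steps, and at each of them at most k of its K rows are wide. By averaging,

$$\text{every star has at least one of its contacts in some block } A_v\times B_v. \tag{4}$$

We next count the leaves v of one tree for which A_v contains a given row i. Record each step of the path to v as a gain, a zoom at which i is wide, or a zoom at which i is not wide. The path has fewer than 2h₀ steps, so there are at most 9^{h₀} such records.

Given the record, the three sorts of step allow at most G, t and 2k choices of child, respectively. The last bound holds because the child must receive a star containing i. The number of leaves is therefore at most

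$$9^{h_0}\,G^{g_0}\,t^{kh_0/K}\,(2k)^{h_0}\le\lambda^{-\theta g_0/5}\,t^{2\theta h_0/5}=O(\rho^{-3\theta/5}). \tag{5}$$

The same bound holds for a given column, because its zoom child is always determined.

*Blocks of kinds Y and Z.* If a leaf v has h = h₀, then A_v × B_v is of kind Y.

Otherwise g = g₀. Define p_i and q_j using the polynomial R of the leaf. Then ‖q_j‖ ≤ ρ for all j ∈ B_v. So every contact (i,j) in A_v × B_v has y_j in the set

$$E_i=\{y\in[0,1]:p_i(y)\le2\rho\},$$

which has at most k+1 components. Put m = ⌈log₂(1/ρ)⌉. Assign to i:

* the maximal closed dyadic intervals of length at least 2^{−m} that are contained in E_i;
* the closed dyadic intervals of length 2^{−m} that contain an endpoint of a component of E_i.

These O(m) intervals cover E_i. For each dyadic interval I, form the block consisting of the rows of A_v to which I is assigned and the columns of B_v with y_j ∈ I. If |I| = 2^{−m}, this block is of kind Y. Otherwise I ⊆ E_i for each of its rows, so it is of kind Z.

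These blocks cover all contacts in A_v × B_v, and they use each row and column O(m) times. By (5), summed over the O(1) trees, each row and column is used O(ρ^{−3θ/5} log(1/ρ)) times in all. This is at most ρ^{−θ} when ρ is small enough.

*Blocks of kind X.* By (4), the contacts still uncovered contain no star. Fix a column and scan the row coordinates of its uncovered contacts greedily from left to right. They are covered by fewer than K half-open intervals of length γ, since otherwise the left endpoints would give a star. They therefore meet at most 2K of the buckets [aγ,(a+1)γ), a ∈ ℤ.

For each bucket, take the block of all rows in that bucket and all columns having an uncovered contact there. These blocks complete the cover. ∎

## 3. From crossings to bipolynomial matrices

We now work in the setting of Theorem 2. It suffices to obtain error 2/U in time O(nU^{Cε}) for an absolute constant C, and then rescale ε and U. We may assume that 1/ε is an integer. We may also assume that U exceeds any required constant, since otherwise n is bounded. Put

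$$d=2/\varepsilon,\qquad k=2^d d,$$

and let ℓ be the power of two with U^{−ε}/2 < ℓ ≤ U^{−ε}.

The parameter of a crossing on either of its segments is a rational with O(log U) bits. So there is an absolute constant c such that distinct crossing parameters differ from each other, and from ±1, by at least U^{−c}.

### 3.1 Short pieces

Call an open subsegment π of an input segment *short* if its distance from each endpoint of that segment is at least |π|/ℓ.

On each segment, mark the parameters ±(1−2^{−a}) for a = 0,1,…,⌈c log₂U⌉+1. Divide each gap between consecutive marks into 4/ℓ equal parts. Call the resulting points τ₀ < τ₁ < ⋯.

The pieces (τ_{a−1},τ_{a+1}) are short and cover all crossings. Those with even a are pairwise disjoint, as are those with odd a. We treat the four combinations of red and blue parity separately. In each we have N = O(nℓ^{−1} log U) short pieces, and pieces of the same colour are disjoint.

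On a short piece, Cauchy's estimates show that the degree-d Taylor polynomial at the midpoint approximates the height to within

$$\sum_{a>d}(\ell/2)^a\le U^{-2}. \tag{6}$$

These Taylor polynomials are used only in the analysis.

### 3.2 Grids

A *grid* is a set of red pieces (rows) and a set of blue pieces (columns) such that every row crosses every column. Its *size* is the number of rows plus the number of columns.

The hereditary segment tree of Chazelle, Edelsbrunner, Guibas and Sharir [10] covers all crossings by grids of total size O(N log²N), in O(N log²N) time. This step also underlies [3]. We recall the construction to show that general position is not needed.

Shear the plane so that no piece is vertical. Build a balanced tree of vertical slabs whose leaves are the abscissae of the endpoints and the open gaps between them. A piece is *present* at a node if it meets the node's slab and does not span the parent's slab. It is *long* there if it also spans the node's slab.

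Each piece is present at O(log N) nodes. Each crossing lies in a slab where one of its two pieces is long and the other is present. The long pieces of one colour are vertically ordered, and those met within the slab by a piece of the other colour form a consecutive run. If the latter piece overlaps a long piece collinearly, it meets no other long piece, and we discard the run. Find each run by binary search and split it into O(log N) dyadic runs. Each dyadic run, together with the pieces using it, is a grid.

From now on we fix one grid. Let z_ij be the crossing of row i and column j. Let M_ij be its computed value, with each height evaluated to within U^{−2}. Distinct rows lie on distinct lines, because they are disjoint and are crossed by a common column. The same holds for columns.

The next lemma is where disjointness of the original segments is used.

**Lemma 4.** Let r, i be rows and j, j′ columns. If an affine function ψ vanishes on the line of r, then

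$$|\psi(z_{ij'})-\psi(z_{ij})|\le2\ell\,|\psi(z_{ij})|.$$

The same holds with rows and columns exchanged.

**Proof.** Assume r ≠ i and j ≠ j′. Choose affine coordinates with

$$z_{rj}=(0,0),\quad z_{ij}=(1,0),\quad z_{rj'}=(0,1),\quad z_{ij'}=(u,v).$$

We must show that |1−u| ≤ 2ℓ. If u ≠ 1, put s = 1/(1−u). The lines of r and i meet at

$$z_{ij}+s(z_{ij'}-z_{ij})=z_{rj}+sv(z_{rj'}-z_{rj}).$$

This point lies outside at least one of the two original red segments. Since both pieces are short, |s| ≥ 1/ℓ or |sv| ≥ 1/ℓ. Thus in all cases |1−u| ≤ ℓ max(1,|v|).

Symmetrically, |1−v| ≤ ℓ max(1,|u|). So μ = max(1,|u|,|v|) satisfies μ ≤ 1+ℓμ. Hence μ ≤ 2 and |1−u| ≤ 2ℓ. ∎

### 3.3 Straightening

Fix a reference row i₀ and a reference column j₀ of the grid. Let x_i be the parameter of z_{ij₀} on the original segment containing j₀. Let y_j be the parameter of z_{i₀j} on the original segment containing i₀.

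For a set A of rows, let w(A) be the length of the smallest interval containing their coordinates. If |A| ≥ 2, then U^{−c} ≤ w(A) ≤ 2. In that case, rescale this interval to [0,1] and call the resulting *normalized coordinates* x̂_i. Define w(B) and ŷ_j for a set B of columns in the same way.

Given a constant γ, call A or B *spread* if it has k+1 members whose normalized coordinates are pairwise at least γ apart. The *oscillation* of a block is its largest entry minus its smallest.

**Lemma 5.** Let A and B be spread. Suppose M has oscillation at most σ on A × B, where σ ≥ 1/U. Then there is a matrix W* on A × B, bipolynomial of degree k in the normalized coordinates, with

$$|M_{ij}-W^*_{ij}|=O(\ell\sigma).$$

The implicit constant depends only on ε and γ.

The error is thus small compared with σ, even when σ is far smaller than the variation of the individual heights.

**Proof.** Let r and r′ be the rows of A with least and greatest coordinate. Let ψ be the affine function that vanishes on the line of r and equals 1 at z_{r′j₀}. Then ψ(z_{ij₀}) = x̂_i for i ∈ A. Define χ analogously from the extreme columns of B.

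The zero lines of ψ and χ cross, so (x,y) = (ψ,χ) is an affine coordinate system. In it, Lemma 4 gives

$$z_{ij}=(\hat x_i,\hat y_j)+O(\ell).$$

In particular, row i contains points within O(ℓ) of (x̂_i,0) and of (x̂_i,1). Its line is therefore a graph x = X_i(y), with X_i affine and ‖X_i − x̂_i‖ = O(ℓ). Likewise, the line of column j is a graph y = Y_j(x) with ‖Y_j − ŷ_j‖ = O(ℓ).

Let m₀ be one entry of the block. Let T_ij be the sum of the two Taylor polynomials at z_ij, minus m₀. By (6),

$$|M_{ij}-m_0-T_{ij}|\le4U^{-2}=O(\ell\sigma), \tag{7}$$

and so T_ij = O(σ).

A *representation of degree D and size H* is a family of polynomials p_i, q_j, of degree at most D and norm at most H, that satisfies the exact identities

$$T_{ij}=p_i(\chi(z_{ij}))+q_j(\psi(z_{ij}))\qquad(i\in A,\ j\in B).$$

The Taylor polynomials give a representation of degree d. Its size is O(1), because they are bounded on [1/4,3/4] and hence, by interpolation, on [0,1].

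A polynomial of bounded degree and norm H is O(H)-Lipschitz on [−1,2], or on [−1,2]² if it is bivariate. So every representation with D ≤ k satisfies

$$T_{ij}=p_i(\hat y_j)+q_j(\hat x_i)+O(\ell H). \tag{8}$$

*Claim.* A representation of degree D ≤ k and size H yields one of degree 2D and size O(σ+ℓH).

Put E = σ+ℓH. By (8),

$$p_i(\hat y_j)+q_j(\hat x_i)=O(E). \tag{9}$$

Take D+1 rows a of A whose normalized coordinates are pairwise at least γ apart, with Lagrange basis L_a. Set R(x,y) = Σ_a L_a(x)p_a(y), so that ‖R‖ = O(H). By (9),

$$\|q_j+R(\cdot,\hat y_j)\|=\Big\|\sum_aL_a\cdot\big(q_j(\hat x_a)+p_a(\hat y_j)\big)\Big\|=O(E).$$

Evaluating at x̂_i and subtracting from (9) gives p_i(ŷ_j) − R(x̂_i,ŷ_j) = O(E) for all i and j. Since B is spread, interpolation gives ‖p_i − R(x̂_i,·)‖ = O(E).

Now define

$$\tilde p_i(y)=p_i(y)-R(X_i(y),y),\qquad \tilde q_j(x)=q_j(x)+R(x,Y_j(x)).$$

At each crossing the two corrections cancel exactly, so this is a representation of degree 2D. Replacing x̂_i by X_i(y), or ŷ_j by Y_j(x), changes R by O(ℓH). The new size is therefore O(E), which proves the claim.

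Apply the claim d times. The result has degree 2^d d = k and size O(σ+ℓ^d) = O(σ). By (7) and (8), the matrix W*_ij = m₀ + p_i(ŷ_j) + q_j(x̂_i) has the required property. ∎

## 4. The search: proof of Theorem 2

**Constants.** Set θ = ε/2 and take K from Lemma 3. Choose a rational γ > 0 with

$$2K(2\gamma)^\varepsilon\le\tfrac14. \tag{10}$$

Put Λ = (k+1)γ^{−k} and Γ = 2Λ(Λ+1). Choose a positive rational ρ ≤ min(ρ₀,γ) with

$$\rho^{-\theta}(4\Gamma\rho)^\varepsilon\le\tfrac14. \tag{11}$$

All these constants depend only on ε.

**The procedure.** Search(A,B,σ) receives a nonempty block, with its rows and columns sorted by coordinate, and an upper bound σ on its oscillation. We start with the whole grid and σ = 5.

*Case 1: |A| = 1, |B| = 1, or σ < 1/U.* If one side is a singleton, scan the block and report its minimum. Otherwise report any entry.

*Case 2: A or B is not spread.* Say A is not. A greedy scan partitions it into at most k sets A′ with w(A′) ≤ γw(A). Recurse on each (A′,B,σ).

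*Case 3: A and B are spread.* The greedy scans supply k+1 separated rows a and k+1 separated columns b. Let L_a and L̃_b be their Lagrange bases in normalized coordinates. Choose an entry m₀ of the block, and define implicitly

$$F_{ij}=(M_{ij}-m_0)/(\Gamma\sigma),\qquad\text{so that } |F_{ij}|\le1/\Gamma.$$

Compute the Boolean-sum interpolant of F, in the sense of Gordon [12]:

$$P_i(y)=\sum_bF_{ib}\tilde L_b(y),\qquad Q_j(x)=\sum_a\big(F_{aj}-P_a(\hat y_j)\big)L_a(x).$$

This reads O(|A|+|B|) entries. By the choice of Γ, all these polynomials have norm at most 1/2. Write W_ij = P_i(ŷ_j) + Q_j(x̂_i).

To bound the error, let Π be the operator that replaces each column of a matrix by its interpolant at the rows a. Let Π̃ do the same for each row, at the columns b. Then

$$F-W=(I-\Pi)(I-\tilde\Pi)F.$$

The two factors commute, so their product annihilates every bipolynomial matrix of degree k. Each factor has norm at most 1+Λ in the entrywise maximum norm. Lemma 5 therefore gives |F_ij − W_ij| = O(ℓ). For large U this is at most ρ²/4.

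Next, round the normalized coordinates and the coefficients of the P_i and Q_j to a sufficiently fine fixed mesh. This gives a bipolynomial matrix W̄ such that:

* the coordinates stay in [0,1] and move by at most ρ/2;
* the column polynomials have norm at most 1;
* |F_ij − W̄_ij| ≤ ρ²/2 for all i and j.

The coefficients are bounded, so there are only O(1) distinct rounded row descriptions and column descriptions. Merge identical descriptions and subtract the minimum entry. Lemma 3 applies to the resulting matrix of constant size. Find a cover with the properties it guarantees by exhaustive search, in constant time. Then undo the merging.

Recurse on each block A′ × B′ of the cover, with the following bound σ′.

| Kind | New bound σ′ | Shrinkage |
|---|---|---|
| X | σ | w(A′) ≤ 2γ·w(A) |
| Y | σ | w(B′) ≤ 2ρ·w(B) |
| Z | 4Γρσ | σ decreases by the factor 4Γρ |

The last bound is valid because F has oscillation at most 3ρ+ρ² ≤ 4ρ on a block of kind Z.

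**Correctness.** In Case 3, a minimizer of M on A × B has W̄_ij ≤ min W̄ + ρ². It is therefore covered and passes to a child. The same is clear in Case 2.

So a minimizer of the whole grid reaches a call in Case 1, which reports an entry within 1/U of it. We return the least entry reported over all grids. Allowing for evaluation errors, its true value is within 1/U + 4U^{−2} ≤ 2/U of the optimum.

**Running time.** Excluding recursion, a call takes O(|A|+|B|) operations and evaluations. Every call works afresh from the original entries and coordinates, so all numbers have O(log U) bits.

Give each call the potential

$$\Phi=(|A|+|B|)\,\big(\sigma\,w(A)\,w(B)\big)^\varepsilon.$$

None of σ, w(A), w(B) increases on passing to a child. In Case 2, the children have total potential at most kγ^εΦ ≤ Φ/2. In Case 3, the multiplicity bounds of Lemma 3, together with (10) and (11), bound their total potential by

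$$\big(2K(2\gamma)^\varepsilon+\rho^{-\theta}(4\Gamma\rho)^\varepsilon\big)\Phi\le\Phi/2.$$

The sum of Φ over all calls is thus at most twice its initial value, which is linear in the size of the grid.

A call in Case 2 or 3 has σw(A)w(B) ≥ U^{−1−2c}. Its cost is therefore O(Φ·U^{(1+2c)ε}). Every call has O(1) children, so a non-root call in Case 1 can be charged to its parent.

Summing over all grids, the total time is

$$O\big(n\,\ell^{-1}\,U^{(1+2c)\varepsilon}\log^{O(1)}U\big)=O\big(nU^{(3+2c)\varepsilon}\big).$$

Since c is absolute, this proves Theorem 2. ∎

## 5. Proof of Theorem 1

We use the standard O(n log n)-time constructions of convex hulls and of nearest- and farthest-point Voronoi diagrams. We also use O(log n)-time point-location and extreme-point queries. Two observations apply throughout.

**Analytic heights.** Let p(τ) parametrize a segment, and let a be a point, both specified by rationals of O(log U) bits. If the foot of the perpendicular from a lies in the segment, cut the segment there. On each resulting segment, reparametrized by (−1,1),

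$$|p(\tau)-a|^2=\beta\big((\tau-\tau_*)^2+\eta^2\big),\qquad \beta>0,\quad|\tau_*|\ge1.$$

This quadratic has no zero in the open unit disc. So |p(τ)−a| extends holomorphically to the disc, with modulus at most U^{O(1)}.

If a is not on the segment's line, the quadratic has modulus at least β(√(1+η²)−1)² ≥ U^{−O(1)} on the disc. Then 1/|p(τ)−a| has such an extension too. Dividing all heights by a common power of U makes them admissible for Theorem 2.

**Exactness.** Every candidate value below is a sum of at most two terms a√b, where a and b are rationals of O(log U) bits. After clearing denominators, a nonzero difference of two candidates is an algebraic integer of degree at most 16. Its conjugates are bounded by U^{O(1)}, and its norm has absolute value at least 1.

Distinct candidates therefore differ by at least U^{−O(1)}, and they can be compared exactly using O(log U) bits. Applying Theorem 2 with a sufficiently large fixed power of U in place of U returns an *exactly* minimal crossing. After rescaling ε, the time remains O(nU^ε).

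In each application we also evaluate the objective directly at the O(n) segment endpoints, including the cut points, and return the best candidate.

### Width and penetration depth

Let C₁ and C₂ be three-dimensional convex polytopes, and let h denote the support function. Their penetration depth is

$$\max\Big(0,\ \min_u\frac{h_{C_1}(u)+h_{-C_2}(u)}{|u|}\Big),$$

where u ranges over the facet normals of the Minkowski sum C₁ + (−C₂). Indeed, the depth is the distance from the origin to the boundary of this sum if the origin is interior, and is zero otherwise. Allowing further nonzero vectors u does not change the expression.

The width of a point set is the case where C₁ = C₂ is its convex hull. A coplanar set has width zero.

A facet of the sum with normal u is the sum of the faces of C₁ and −C₂ with normal u. Either one of these faces is a facet, or they are nonparallel edges. The first case gives O(n) directions, which we evaluate directly.

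For the second case, scale u to have maximum norm 1. It then lies in the relative interior of one of the six squares

$$\{u:\ u_a=\pm1,\ |u_b|\le2\text{ for } b\ne a\}.$$

In each square, draw the normal cones of the edges of C₁ in red and those of −C₂ in blue. These give O(n) open segments, disjoint within each colour. The direction u is a crossing, because the two edges are not parallel.

On the segment of an edge with endpoint v, use the height ⟨v,u⟩/|u|. It is admissible after the cutting and scaling above, with a equal to the origin. The value of a crossing is exactly the objective in that direction. This proves parts 1 and 2.

### Roundness

Let S consist of at least three distinct points, the other cases being trivial. The thinnest enclosing annulus with centre z has width

$$f(z)=\max_{p\in S}|z-p|-\min_{p\in S}|z-p|.$$

As |z| → ∞, the difference between f(z) and the width of S in direction z tends to zero uniformly. Hence inf f is at most the planar width of S, and if it is smaller then it is attained. The planar width takes O(n log n) time [13].

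We use the classical fact that a minimizer of f is a vertex of the nearest- or farthest-point Voronoi diagram, or a crossing of their edges (see [11]). Here is a proof that includes degenerate inputs.

Suppose z is none of these. Then it has at most two nearest sites and at most two farthest sites, so f(z) > 0. If it has two of each, their bisectors coincide. There are two cases.

* **Some nearest site q lies on the segment from z to a farthest site p.** Then f(z) = |p−q|. Move z slightly along the bisector if there is one, and otherwise in any direction off the line pq. A bisector misses its own sites, so in both cases z leaves the line pq. The sites p and q remain farthest and nearest, and f decreases by the strict triangle inequality.
* **Otherwise.** The unit vectors from z to its nearest and farthest sites are all distinct. Each of the two groups spans a point or a chord of the unit circle, and if both are chords they are parallel. So their convex hulls are disjoint. Choose a direction that has larger inner product with every farthest vector than with every nearest vector. Moving z in that direction decreases f to first order.

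In neither case is z a minimizer.

All Voronoi vertices and crossings have rational coordinates of O(log U) bits. Clip both diagrams to a square of side U^{O(1)} that contains all of them in its interior. Colour each farthest-point edge red, with height |z−p| for one of its sites p. Colour each nearest-point edge blue, with height −|z−q| for one of its sites q.

After cutting and scaling, Theorem 2 applies, and the value of each crossing is the value of f there. Comparing the best candidate with the planar width proves part 3.

### Terrains

The function f − g is affine on each cell of the overlay of the two triangulations. Its minimum is therefore attained at an original vertex or at a crossing of two edges. Give the edges of the first triangulation the height f, and those of the second the height −g. These heights are affine, so Theorem 2 applies after scaling. Exchanging f and g gives the maximum. This proves part 4. ∎
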